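# Exclusion principles and electric charge quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minguzzi, Tejero Prieto and López Almorox deduced charge quantization in a non-exact electromagnetic field $F$ from a weak gauge principle for one-component fields. If the number of internal components is unrestricted, the conclusion fails: in a flat or hyperbolic universe every real charge is possible. We show that any exclusion principle restores it, and we find the exact condition. Identical particles of charge $q$, with an arbitrary internal space and an arbitrary background colour field, can exclude a permutation symmetry $\mu$ if and only if $d\,qF/2\pi$ has integer periods for some positive integer $d$ smaller than the longer side of the Young diagram $\mu$. This holds on every spacetime. For bosons and fermions the weak gauge principle is recovered as a consequence, while a charge of one third of the Dirac unit requires three colours. We also prove that a deviation from Dirac's condition forces a violation of Bose or Fermi statistics, with a probability bound linear in the deviation. The linear rate is optimal.

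## 1. Introduction

Dirac [1] observed that one magnetic monopole would force all electric charges to be multiples of a common unit. In the formulation of Wu and Yang [2], the reason is that the local wave functions of a charged particle must fit together into a section of a line bundle.

Minguzzi, Tejero Prieto and López Almorox [3] asked how little must be assumed for this argument to work. Their *weak gauge principle* lets the transition function of each matter field differ from the electromagnetic one by a constant phase. They proved that a non-exact field $F$ still makes the charges commensurable. They also proposed a common topological origin for the two units $e$ and $e/3$ and for the number of colours.

These arguments give the wave function a single component. Suppose instead that it has internal components on which the Hamiltonian does not act. No local experiment on one particle can count them. Yet the constant phases now become unitary operators. With $d$ components the unit of charge can be divided by $d$, and with infinitely many the flux through a torus imposes no condition at all. Thus the gauge principle alone does not quantize charge.

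Our purpose is to identify the local property of matter that does. It is the existence of an exclusion principle. For a Young diagram $\mu$, let $h(\mu)$ be the larger of its numbers of rows and columns. Our main result, Theorem 4.3, includes the following statement.

> There is a theory of identical particles of charge $q$ in which the permutation symmetry $\mu$ never occurs if and only if, for some integer $1\le d<h(\mu)$, one has $d\,q\int_\Sigma F\in2\pi\mathbb Z$ for every closed oriented surface $\Sigma$.

The internal space may be infinite-dimensional and need not be a tensor product of one-particle spaces. Non-abelian background fields are allowed. The quantization theorem of [3] is contained in the case $h(\mu)=2$. We also give the exact criterion when colour fields are absent, and a quantitative version (Theorem 4.4) in which the exclusion principle holds only approximately and only for a few states.

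Let us place this among earlier work. Fractional fluxes for finite multiplets go back to Corrigan and Olive [4] and 't Hooft [5]. Arbitrary fluxes in infinite rank are familiar from magnetic translations [6] and from quantization on the universal cover [7]. Section 2 recalls this material. The description of statistics by Young diagrams is that of Messiah and Greenberg [8], and Greenberg proposed parastatistics of order three for quarks [9]. Imbo, Shah Imbo and Sudarshan [10] showed that non-abelian holonomy on a multiply connected space produces exotic statistics; see also [11]. This is the closest antecedent of our mechanism. Relations between flux and statistics are also known for anyons on a torus [12]. To our knowledge, the equivalence above and the quantitative bound are new.

As in [3], the gauge fields are external and we work with wave functions. Braid statistics is not considered.

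## 2. The gauge principle for one particle

Let $M$ be a connected manifold. It may be a spacetime, or a Cauchy surface of a globally hyperbolic spacetime, which has the same cohomology. Let $F$ be a closed real 2-form and $\{U_i\}$ a good covering. Choose potentials and transition functions with

$$F=dA^i,\qquad A^i=A^j+d\beta^{ij},\qquad \beta^{ji}=-\beta^{ij}.$$

Then $c_{ijk}=\beta^{ij}+\beta^{jk}+\beta^{ki}$ is constant on $U_{ijk}$.

A local wave function $\psi^i$ takes values in a non-zero Hilbert space, and its covariant derivative is $\nabla=d-iqA^i$. Spin indices, on a spin manifold, belong to a separate factor and will be omitted. The most general unitary intersection rule compatible with $\nabla$ is

$$\psi^i=e^{iq\beta^{ij}}K^{ij}\psi^j,\qquad K^{ij}K^{jk}K^{ki}=e^{-iqc_{ijk}},\tag{1}$$

with constant unitary operators $K^{ij}=(K^{ji})^{-1}$. The second equation is the consistency condition on triple intersections.

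We call a solution of (1) a *multiplet* of charge $q$. Its *rank* is the dimension of the Hilbert space. Equivalently, a multiplet is a Hilbert bundle with a unitary connection of curvature $-iqF$, since $\nabla+iqA^i$ is then flat on $U_i$. The weak gauge principle of [3] says that each field is a multiplet of rank one. We write $r(q)$ for the least finite rank of a multiplet of charge $q$, with $r(q)=\infty$ if there is none.

Fix a point $o\in M$ and let $u(\gamma)$ be the holonomy of a loop at $o$, with $u(\gamma\gamma')=u(\gamma)u(\gamma')$. Every class in $H_2(M,\mathbb Z)$ is represented by a map of a closed connected oriented surface $\Sigma$ passing through $o$. If $\Sigma$ has genus $g$, it can be cut open into a disc with boundary

$$\gamma_\Sigma=\prod_{l=1}^g a_l^{-1}b_l^{-1}a_lb_l .$$

Stokes' theorem gives, with a suitable orientation,

$$\prod_{l=1}^g u(a_l)^{-1}u(b_l)^{-1}u(a_l)u(b_l)=e^{iq\Phi},\qquad \Phi=\int_\Sigma F.\tag{2}$$

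In finite rank $d$, the determinant of (2) gives $d\,q\Phi\in2\pi\mathbb Z$.

In infinite rank only spheres give a condition. Indeed, suppose that $q\Phi\in2\pi\mathbb Z$ for all spheres. By the Hurewicz theorem, $qF/2\pi$ has integer periods on the universal cover. The Weil–Kostant theorem [13] provides a line bundle there with curvature $-iqF$. The Hilbert sum of its fibres over the preimages of each point of $M$ is a multiplet. In particular, **if $\pi_2(M)=0$, every real charge satisfies the gauge principle (1), whatever $F$ is.**

**Remark 2.1.** On $T^3=\mathbb R^3/\mathbb Z^3$ take $A=\Phi\,x\,dy$ and put $\theta=q\Phi$. The conditions

$$\psi(x+1,y,z)=e^{i\theta y}X\psi(x,y,z),\qquad \psi(x,y+1,z)=Y\psi(x,y,z),$$

with $\psi$ periodic in $z$, define a multiplet whenever $X,Y$ are unitary and $YX=e^{i\theta}XY$. For any $\theta>0$ one may take, on $L^2(\mathbb R)$,

$$(Xf)(t)=e^{i\sqrt\theta\,t}f(t),\qquad (Yf)(t)=f(t+\sqrt\theta).\tag{3}$$

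If $d\theta\in2\pi\mathbb Z$, clock and shift matrices give a solution of rank $d$.

## 3. The gauge principle for identical particles

### 3.1. Intersection rule

For $N$ particles we impose (1) on the sets $U_{i_1}\times\dots\times U_{i_N}$, with potential $\sum_aA^{i_a}(x_a)$. The constant operators may mix the internal states of all the particles. We also allow each particle to feel a non-abelian background field.

Precisely, an *$N$-particle theory of charge $q$* is a non-zero Hilbert bundle over $M^N$ with a unitary connection, smooth in operator norm, and a unitary action of $S_N$. The action covers the permutations of the factors and preserves the connection. The curvature is

$$R=\sum_{a=1}^N\bigl(-iqF(x_a)+G_a\bigr),\tag{4}$$

where the 2-form $G_a$ involves only the differentials $dx_a$. The theory is *colourless* if all $G_a$ vanish.

Let $\mathcal H$ be the fibre over $(o,\dots,o)$. It carries a unitary representation $P$ of $S_N$. Let $u_a(\gamma)$ be the holonomy obtained by moving particle $a$ along $\gamma$ while the others stay at $o$. Then

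$$P(\sigma)u_a(\gamma)P(\sigma)^{-1}=u_{\sigma(a)}(\gamma),\qquad [u_a(\gamma),u_b(\gamma')]=0\quad(a\ne b).\tag{5}$$

The first relation expresses the invariance of the connection. For the second, place particle $a$ at $\gamma(s)$ and particle $b$ at $\gamma'(t)$. By (4) the curvature vanishes on this square, so the holonomy of its boundary is trivial.

The colour fields must be distinguished from the electromagnetic one. We therefore require Lie algebras $\mathfrak g_a$ of bounded skew-adjoint operators on $\mathcal H$, the colour generators of particle $a$, with the following properties.

1. $\mathfrak g_a=[\mathfrak g_a,\mathfrak g_a]$ and $P(\sigma)\mathfrak g_aP(\sigma)^{-1}=\mathfrak g_{\sigma(a)}$.
2. $\mathfrak g_a$ commutes with the permutations fixing $a$, and with $\mathfrak g_b$ and $u_b(\gamma)$ for $b\ne a$.
3. When only particle $a$ is displaced from $o$, the values of $G_a$, transported back along any path of that particle, lie in $\mathfrak g_a$.

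The equality $\mathfrak g_a=[\mathfrak g_a,\mathfrak g_a]$ says that colour has no abelian part that could imitate a change of $q$. In the colourless case we take $\mathfrak g_a=0$.

The standard examples come from a rank $d$ bundle $V\to M$ with curvature $-iqF+G$, where $G$ is traceless. Take the external tensor power $V^{\boxtimes N}$, with $\mathfrak g_a=\mathfrak{su}(d)$ acting on the $a$-th factor. The group $S_N$ permutes the factors, either without a sign (bosons) or with the sign of the permutation (fermions).

### 3.2. Exclusion principles

Wave functions of identical particles are the $S_N$-invariant sections. In a small ball around $o$, radial parallel transport turns them into $\mathcal H$-valued functions with $\Psi(\sigma x)=P(\sigma)\Psi(x)$. The permutation symmetries that their components can display are therefore the irreducible representations occurring in $P$.

Let $\mu$ be a Young diagram with $n\le N$ boxes, and $S^\mu$ the corresponding irreducible representation of $S_n$. We say that the theory *excludes* $\mu$ if $S^\mu$ does not occur in $P|_{S_n}$. This is a local property. Transport along the diagonal of $M^N$ shows that it does not depend on $o$.

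Pauli's principle excludes the row $(2)$, and Bose statistics excludes the column $(1,1)$. Parafermions of order $p$ exclude the row $(p+1)$. More generally, any non-trivial linear identity among the operators $P(\sigma)$ excludes some diagram, since the group algebra of $S_N$ is semisimple.

**Remark 3.1.** An exclusion principle does not make $\mathcal H$ finite-dimensional. Let $F=0$ and let $V$ be a flat bundle with irreducible holonomy of infinite dimension. The bundle $\bigoplus_a\mathrm{pr}_a^*V$, with $N\ge3$, is an irreducible theory of infinite rank. Here $P$ is a multiple of the permutation representation on $\mathbb C^N$, so $(1,1,1)$ is excluded. Thus one cannot simply take determinants on $\mathcal H$.

## 4. The topological argument

We shall show that an exclusion principle produces a finite-dimensional representation of the algebra generated by the holonomies. The determinant can be taken in that representation.

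### 4.1. Young diagrams

The optimal bound on its dimension rests on a combinatorial fact.

**Lemma 4.1.** *Let $\mu$ have $n$ boxes and $h(\mu)\le k$. Then $S^\mu$ occurs in $(\mathbb C^k)^{\otimes n}\otimes W$ for every non-zero unitary representation $W$ of $S_n$.*

Step (a) below is, as far as we recall, a theorem of Berele and Imbo. The use of the intersection of two diagrams is familiar from Dvir's work [14]. We give the complete argument.

*Proof.* We may assume $W=S^\nu$. Write $\mu\approx_k\nu$ if $S^\mu$ and $S^\nu$ have a common irreducible constituent on some subgroup $S_{n_1}\times\dots\times S_{n_k}$, where $n_j\ge0$ and $\sum n_j=n$. The module $(\mathbb C^k)^{\otimes n}$ is the sum of the permutation modules induced from these subgroups. By Frobenius reciprocity, the lemma is equivalent to $\mu\approx_k\nu$.

If $\mu=\nu$ there is nothing to prove. Otherwise let $\alpha=\mu\cap\nu$ have $m<n$ boxes. On $S_m\times S_{n-m}$, the modules $S^\mu$ and $S^\nu$ contain $S^\alpha\otimes S^{\mu/\alpha}$ and $S^\alpha\otimes S^{\nu/\alpha}$ respectively. Choose irreducible constituents $S^{\tilde\mu}$ and $S^{\tilde\nu}$ of these two non-zero skew modules. Then

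$$\tilde\mu\approx_{k-1}\tilde\nu\quad\Longrightarrow\quad\mu\approx_k\nu.\tag{6}$$

By the Littlewood–Richardson rule [15], $\tilde\mu$ has no more rows than $\mu/\alpha$ has non-empty rows. The same holds for columns, and for $\tilde\nu$. We now make two inductions on $k$. In both, $k=1$ forces $\mu=\nu$.

(a) *If $\mu$ and $\nu$ both have at most $k$ rows, then $\mu\approx_k\nu$.* Row $i$ of $\mu/\alpha$ is non-empty when $\mu_i>\nu_i$, and row $i$ of $\nu/\alpha$ is non-empty when $\nu_i>\mu_i$. Both cases occur, because the diagrams are different and have the same size. Hence $\tilde\mu$ and $\tilde\nu$ have at most $k-1$ rows, and (6) completes the induction. The same proof applies to columns.

(b) *If $h(\mu)\le k$, then $\mu\approx_k\nu$ for every $\nu$.* If $\nu$ has at most $k$ rows or at most $k$ columns, use (a). Otherwise $\nu$ contains the whole first row and first column of $\mu$. Then $h(\tilde\mu)\le k-1$, and (6) again completes the induction. ∎

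### 4.2. The holonomy algebra

Let $\mathcal B$ be the unital $C^*$-algebra generated by the operators $u_1(\gamma)$ and by $\mathfrak g_1$. Let $\mathcal M$ be its weak closure.

**Lemma 4.2.** *If the theory excludes $\mu$, then $\mathcal B$ has a unital $*$-representation $\varrho$ of dimension $1\le d<h(\mu)$.*

*Proof.* Put $k=h(\mu)$, let $n$ be the number of boxes of $\mu$, and suppose that there is no such representation.

A summand of $\mathcal M$ of finite type $\mathrm I_d$ is a $d\times d$ matrix algebra over a commutative algebra. Evaluating the entries at a character gives a representation of dimension $d$. Hence $\mathcal M$ has no summand of type $\mathrm I_d$ with $d<k$.

Each remaining homogeneous type I summand contains the matrix units of a $k\times k$ corner. In the summand with no type I part, the identity is a sum of $k$ equivalent orthogonal projections [16, §§6.5–6.6]. Adding over the summands, we obtain matrix units $e_{\alpha\beta}\in\mathcal M$, $1\le\alpha,\beta\le k$, such that $p=\sum_\alpha e_{\alpha\alpha}$ has central support $1$. This means that the projections $vpv^*$, with $v$ unitary in $\mathcal M$, have supremum $1$.

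For $x\in\mathcal M$ put $\rho_a(x)=P(\sigma)xP(\sigma)^{-1}$, where $\sigma(1)=a$. By (5) and the properties of $\mathfrak g_a$, this does not depend on the choice of $\sigma$, and the algebras $\rho_a(\mathcal M)$ commute with one another.

We claim that the projection

$$\Pi=\rho_1(p)\cdots\rho_n(p)$$

is non-zero. Let $Q$ be a projection commuting with $\rho_a(\mathcal M)$, and suppose that $\rho_a(p)Q=0$. Conjugation gives $\rho_a(vpv^*)Q=0$ for every unitary $v\in\mathcal M$, so $Q=0$. Applying this to $Q=\rho_1(p)\cdots\rho_{a-1}(p)$ proves the claim by induction on $a$.

On $\Pi\mathcal H$, the products $\rho_1(e_{\alpha_1\beta_1})\cdots\rho_n(e_{\alpha_n\beta_n})$ are a complete system of matrix units. Therefore

$$\Pi\mathcal H\cong(\mathbb C^k)^{\otimes n}\otimes W,\qquad W\ne0.$$

For $\sigma\in S_n$, the operator $P(\sigma)$ preserves this space. It conjugates the matrix units exactly as does the permutation $T(\sigma)$ of the $n$ factors $\mathbb C^k$. Hence $P(\sigma)=T(\sigma)\otimes w(\sigma)$ there, and $w$ is a unitary representation of $S_n$ on $W$. By Lemma 4.1, $S^\mu$ occurs in $P|_{S_n}$, a contradiction. ∎

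### 4.3. The colourless case

Suppose that a colourless theory excludes $\mu$. Its restriction to $M\times\{o\}\times\dots\times\{o\}$ is a multiplet with fibre $\mathcal H$.

Trivialize it over $U_i$ by transporting along a fixed path from $o$ to $U_i$, and then with the flat connection $\nabla+iqA^i$. In these trivializations each $K^{ij}$ is a phase times the holonomy of a loop. Thus $K^{ij}\in\mathcal B$. The matrices $\varrho(K^{ij})$ again solve (1), so $r(q)<h(\mu)$.

Conversely, let $V$ be a multiplet of rank $d<h(\mu)$. By Schur–Weyl duality, the bosonic theory $V^{\boxtimes N}$ contains only diagrams with at most $d$ rows. The fermionic one contains only diagrams with at most $d$ columns. At least one of the two excludes $\mu$.

### 4.4. The coloured case

Now let an arbitrary theory exclude $\mu$, and take $\varrho$ and $d$ from Lemma 4.2. The continuous functional $\operatorname{tr}\circ\varrho$ vanishes on $\mathfrak g_1=[\mathfrak g_1,\mathfrak g_1]$.

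Given $\Sigma$, sweep out the disc of Section 2 by based loops $\gamma_t(s)$, from the constant loop to $\gamma_\Sigma$. Put $v_t=u_1(\gamma_t)$. The variation formula for holonomy reads

$$v_t^{-1}\dot v_t=\pm\int_0^1T_{s,t}^{-1}\,R(\partial_s\gamma,\partial_t\gamma)\,T_{s,t}\,ds ,$$

where $T_{s,t}$ transports particle 1 along the initial part of $\gamma_t$. The fixed sign depends only on conventions.

The colour part of the integrand lies in $\mathfrak g_1$, so $\operatorname{tr}\circ\varrho$ removes it. Integrating in $t$ gives

$$\det\varrho\bigl(u_1(\gamma_\Sigma)\bigr)=e^{\pm i\,d\,q\Phi}.$$

The left side is the determinant of a product of commutators. Hence $d\,q\Phi\in2\pi\mathbb Z$, with the same $d$ for all $\Sigma$.

Conversely, suppose that this condition holds for some $d<h(\mu)$. By the Weil–Kostant theorem there is a line bundle $L$ with curvature $-i\,d\,qF$. The curvature of $V=L\oplus\mathbb C^{d-1}$ is $-iqF+G$ with $G$ traceless. As before, one of the two theories $V^{\boxtimes N}$ excludes $\mu$.

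We collect what has been proved.

**Theorem 4.3.** *Let $F$ be a closed 2-form on a connected manifold, let $q\in\mathbb R$, and let $\mu$ be a Young diagram with at most $N$ boxes.*

**(A)** *A colourless $N$-particle theory of charge $q$ excluding $\mu$ exists if and only if $r(q)<h(\mu)$.*

**(B)** *An $N$-particle theory of charge $q$ excluding $\mu$, with colour fields allowed, exists if and only if there is an integer $1\le d<h(\mu)$ such that*

$$d\,q\int_\Sigma F\in2\pi\mathbb Z\qquad\text{for all }[\Sigma]\in H_2(M,\mathbb Z).$$

### 4.5. The approximate case

Consider a colourless theory with $N\ge2$, with no exclusion principle assumed. Put $S=P((12))$ and let $\xi\in\mathcal H$ be a unit vector with $S\xi=\pm\xi$.

For $x\in\mathcal B$ write $x_\pm=\frac12(x\pm SxS)$. The operator $x_+$ preserves the exchange symmetry and $x_-$ reverses it. After particle 1 has travelled along $\gamma$, the probability of finding the opposite symmetry is therefore

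$$\varepsilon(\gamma)=\|u_1(\gamma)_-\,\xi\|^2 .$$

Since $\mathcal B$ commutes with $S\mathcal BS$, we have

$$(xy)_+=x_+y_++x_-y_-,\qquad (xy)_-=x_+y_-+x_-y_+,\qquad [x,y]_+=2[x_-,y_-].\tag{7}$$

Fix a surface $\Sigma$ of genus $g\geq1$. Let $\varepsilon$ be the maximum of $\varepsilon(\gamma)$ over the $5g$ loops

$$a_l,\quad b_l,\quad a_lb_l,\quad b_la_l,\quad a_l^{-1}b_la_l .\tag{8}$$

For one handle put $x=u_1(a_l)$, $y=u_1(b_l)$, $v=yx$ and $C_l=x^{-1}y^{-1}xy$. Then $C_l-1=v^*[x,y]$. Only the even part contributes to an expectation in $\xi$, so (7) gives

$$\langle\xi,(C_l-1)\xi\rangle=2\langle v_+\xi,[x_-,y_-]\xi\rangle+\bigl\langle v_-\xi,\bigl((xy)_--(yx)_-\bigr)\xi\bigr\rangle .$$

The last term has modulus at most $2\varepsilon$. For the first, (7) gives $(x^*)_-v_+=(x^*v)_--(x^*)_+v_-$. Since $x^*v=x^{-1}yx$ and $\|(x^*)_+\|\le1$,

$$|\langle v_+\xi,x_-y_-\xi\rangle|\le\|(x^*)_-v_+\xi\|\,\|y_-\xi\|\le2\varepsilon .$$

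The term with $y_-x_-$ obeys the same bound, because $y^*v=x$. Altogether,

$$|\langle\xi,(C_l-1)\xi\rangle|\le10\varepsilon,\qquad \|(C_l-1)\xi\|^2\le20\varepsilon,$$

where the second inequality follows from the first by unitarity.

Put $E_0=1$ and $E_l=C_1\cdots C_l$. Then $\|(E_l^*-1)\xi\|=\|(E_l-1)\xi\|\le l\sqrt{20\varepsilon}$, and

$$\langle\xi,(E_g-1)\xi\rangle=\sum_{l=1}^g\Bigl(\langle\xi,(C_l-1)\xi\rangle+\langle(E_{l-1}^*-1)\xi,(C_l-1)\xi\rangle\Bigr).$$

The right side has modulus at most $\sum_l\bigl(10+20(l-1)\bigr)\varepsilon=10g^2\varepsilon$. By (2), $E_g=e^{iq\Phi}$.

To test the rate, take two copies of the multiplet (3), with either statistics. Let $\xi=\Omega\otimes\Omega$, where $\Omega(t)=\pi^{-1/4}e^{-t^2/2}$. A loop whose holonomy is $X^mY^n$ up to a phase has

$$\varepsilon(\gamma)=\tfrac12\bigl(1-|\langle\Omega,X^mY^n\Omega\rangle|^2\bigr)=\tfrac12\bigl(1-e^{-\theta(m^2+n^2)/2}\bigr).$$

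The loops (8) have $m^2+n^2\le2$, so $\varepsilon\le\theta/2$. We have obtained the following.

**Theorem 4.4.** *In a colourless theory, let two particles start in any symmetric or antisymmetric state $\xi$, and let $\Sigma$ have genus $g\ge1$. Carrying one particle along one of the loops (8) reverses the symmetry with probability at least*

$$\frac{\bigl|e^{iq\int_\Sigma F}-1\bigr|}{10\,g^2}.$$

*The linear dependence on the deviation is optimal: on the torus, for every $\theta=q\int_\Sigma F>0$, there are a theory and a state for which all these probabilities are at most $\theta/2$.*

## 5. Interpretation

Suppose that $F$ is not exact, so that it has a period $\Phi\ne0$. For any species of particles, at least one of the following holds.

- **(C1)** No diagram is excluded. This is infinite statistics [17]. It puts no restriction on the charge when $\pi_2(M)=0$, as the tensor powers of the infinite multiplets of Section 2 show.
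- **(C2)** Some diagram $\mu$ is excluded, and $q\in\frac{2\pi}{d\,\Phi}\mathbb Z$ for some $d<h(\mu)$.

If every species excludes some diagram with $h\le k+1$, then all charges are multiples of

$$\frac{2\pi}{\operatorname{lcm}(1,\dots,k)\,|\Phi|},$$

however many species there are.

A field obeying the weak gauge principle is a line bundle. Its bosonic square excludes $(1,1)$, for which $h=2$. Theorem 4.3 then gives $q\Phi\in2\pi\mathbb Z$ for every field, which is the quantization theorem of [3].

The hypothesis of [3] can also be derived. In a colourless theory of bosons or fermions, all $P(\sigma)$ are scalars. By (5), $u_1(\gamma)=u_2(\gamma)$, and hence all the $u_a(\gamma)$ commute. If these operators and the permutations act irreducibly, then $\mathcal H=\mathbb C$ and the $K^{ij}$ are phases. Nothing relates the phases of different species. This is exactly the weak gauge principle.

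## 6. Quarks

Let the periods of $F$ form the group $\Phi_0\mathbb Z$. Suppose that $e\Phi_0=2\pi m$, where $m$ is an integer not divisible by $3$; the minimal flux $m=1$ is an example.

For $q=2e/3$ or $q=-e/3$, the number $d\,q\Phi_0/2\pi$ is an integer exactly when $3$ divides $d$. By Theorem 4.3(B), **the diagrams that must occur in every theory of such particles are exactly those that fit in a $3\times3$ square**, up to the number of particles present.

In particular, three identical quarks must admit a totally symmetric state of position and spin, as in the $\Delta^{++}$. Bose statistics, Fermi statistics and parastatistics of order two are impossible, while order three is possible. In the rank three model of Section 4.4, the bundle $\Lambda^3V$ of colour singlets is a line bundle of charge $3q$, and it obeys Dirac's original condition.

The same argument applies with any denominator in place of $3$. The ratio of the two units of charge is thus the least possible number of colours. A link of this kind was proposed in [3] through a model based on torsion in $H^2(M,\mathbb Z)$. Here it holds for every theory in the sense of Section 3, and torsion is not needed.

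## 7. Cosmological considerations

Let the spacetime be $\mathbb R\times Z$, with $Z$ a closed oriented 3-manifold. If $Z$ is flat or hyperbolic, then $\pi_2(Z)=0$. In these universes the gauge principle (1) leaves the charge arbitrary, and the quantization is due entirely to statistics.

On $T^3$ the colourless criterion is explicit. If the period group is $\Phi_0\mathbb Z$, a linear change of coordinates makes $F$ cohomologous to $\Phi_0\,dx\wedge dy$. Adding an exact form does not change $r(q)$. By (2) and Remark 2.1, $r(q)$ is the denominator of $q\Phi_0/2\pi$, and is infinite if that number is irrational. Every charge permitted by Theorem 4.3(B) is therefore realized without colour fields.

There is also a gap on the torus. If $e^{iq\Phi_0}\ne1$, some power of it lies at distance at least $\sqrt3$ from $1$. Apply Theorem 4.4 to the corresponding covering of the 2-torus, which still has genus one. Some loop then reverses the symmetry with probability at least $\sqrt3/10$. Hence, if for one state this probability stays below $0.17$ on all loops, Dirac's condition holds exactly.

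For general $Z$ we can make Theorem 4.3(A) explicit when $h(\mu)\le4$, which covers quarks. We use the following theorem, due to Kronheimer and Mrowka for $d=2$ [18, Theorem 7.21] and to Daemi, Iida and Scaduto for $d=3$ [19]:

> If $\omega\in H^2(Z,\mathbb Z/d)$ vanishes on every embedded 2-sphere, then $\omega$ is the characteristic class of a homomorphism $\pi_1(Z)\to PU(d)$.

Let $d\in\{2,3\}$. Suppose that $qF/2\pi$ has integer periods on spheres and that $d\,qF/2\pi$ has integer periods on all surfaces. The class of $e^{-iqc_{ijk}}$ in

$$H^2(Z,U(1))=\operatorname{Hom}(H_2(Z,\mathbb Z),U(1))$$

is then annihilated by $d$. It is therefore the image of a class $\omega\in H^2(Z,\mathbb Z/d)$, and $\omega$ vanishes on spheres.

Lift to $SU(d)$ the constant transition functions of the flat $PU(d)$ bundle given by the theorem. Their triple products represent $\omega$. After multiplication by suitable constant phases they solve (1), so $r(q)\le d$. The case $d=1$ is the Weil–Kostant theorem, and the necessity of both conditions follows from (2).

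Thus, for $h(\mu)\le4$, a colourless theory excluding $\mu$ exists on $\mathbb R\times Z$ if and only if the condition of Theorem 4.3(B) holds and, in addition, $q\int_{S^2}F\in2\pi\mathbb Z$ for every sphere.

## 8. Conclusions

Once the internal space of a particle is left arbitrary, a non-exact electromagnetic field no longer quantizes charge by itself. It does so as soon as the particles obey any exclusion principle. We have determined, on every spacetime, exactly which charges are compatible with the exclusion of a given Young diagram. The possible denominators are the positive integers smaller than its longer side.

The weak gauge principle and its quantization theorem are the Bose and Fermi cases of this result. The next cases relate fractional charge to the number of colours. For bosons and fermions the conclusion is stable, since a small probability of violating the statistics allows only a proportionally small deviation from Dirac's condition.
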